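# Sharp conditions on the convection for null controllability of boundary-degenerate parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parabolic equations, in any dimension, whose normal diffusion vanishes like $d^\alpha$, where $d$ is the distance to the boundary and $0\le\alpha<2$. The convection is only measurable in space and time. We prove that null controllability holds for every bounded convection term if and only if $\alpha<1$. More generally, a normal convection of size $d^\beta$ is always admissible when $\beta>\alpha-1$. At $\beta=\alpha-1$ we give a local condition with optimal constants, and below this exponent we obtain controllability for transversal convection. In one dimension, this covers all Lipschitz convection terms for every $\alpha<2$. The proof compares the decay of solutions in a thin boundary layer with the cost of a Carleman estimate used only outside that layer.

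## 1 Introduction

Parabolic equations whose diffusion vanishes on the boundary occur in population genetics, climatology and boundary layer theory. Their basic model is
$$
\partial_tu-\partial_x(x^\alpha\partial_xu)-b(t,x)\partial_xu-q(t,x)u=h\mathbf 1_\omega,\qquad x\in(0,1). \tag{1.1}
$$
Without convection, it is null controllable from an interior interval exactly when $\alpha<2$ [4, 5]; see also [1]. A convection term that does not vanish at $x=0$ is not dominated by the diffusion. Wang and Du [18] treated such terms for $\alpha<1/2$. To our knowledge, the range $1/2\le\alpha<2$ has remained open for time-dependent coefficients.

This paper treats that range, and the answer depends on the regularity of $b$. Equation (1.1) is null controllable for every bounded measurable $b$ if and only if $\alpha<1$. For Lipschitz $b$, bounded data can be driven to zero for every $\alpha<2$. Both statements follow from results in arbitrary dimension, whose setting we now describe.

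Let $\Omega\subset\mathbb R^n$ be a smooth bounded connected open set. Let $\Gamma$ be a nonempty union of components of $\partial\Omega$, and put
$$
d=\operatorname{dist}(\cdot,\Gamma),\qquad \Omega_\delta=\{x\in\Omega:d(x)>\delta\}.
$$
Let $A$ be a smooth symmetric positive definite matrix field on $\overline\Omega\setminus\Gamma$. On a small tubular neighborhood $\{d\le\delta_0\}$ we assume that
$$
A=d^\alpha\,\nabla d\otimes\nabla d+A',\qquad 0\le\alpha<2. \tag{1.2}
$$
Here $A'$ is smooth up to $\Gamma$, satisfies $A'\nabla d=0$, and is positive definite on $(\nabla d)^\perp$. Cannarsa, Martinez and Vancostenoble [6] studied this type of degeneracy in the plane. The model (1.1) corresponds to $\Omega=(0,1)$ and $\Gamma=\{0\}$.

Besides [18], the closest results are the following. Flores and de Teresa [10, 11] proved null controllability of (1.1) when $|b|\le Mx^{\alpha/2}$. Time-independent drifts were considered by Cannarsa, Fragnelli and Rocchetti [3]. The flatness approach of Martin, Rosier and Rouchon [16] covers (1.1) for $\alpha<1$ when $b$ and $q$ are bounded and independent of time. That method is one-dimensional and relies on an eigenfunction expansion.

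Our positive results come from two estimates. Distances below are measured in the metric $A^{-1}$. In this metric the first-order coefficients have size at most $r^{-\gamma}$ at distance $r$ from $\Gamma$, for some $\gamma\ge1$.

*(i) Dissipation in the boundary layer.* Under our hypotheses, solutions confined to a layer of width $\rho$ decay at rate $\rho^{-2\gamma}$. This follows from a Hardy inequality or from explicit supersolutions.

*(ii) Observation outside the layer.* A Carleman weight whose convexity blows up at $\Gamma$ absorbs the convection on $\{r>\rho\}$, with a large parameter of size $\rho^{1/2-2\gamma}$.

The ratio of these two quantities is $\rho^{1/2}$. It is the time needed for the dissipation to offset the cost of observation, and it is summable along a geometric sequence of layers.

## 2 Main results

Set $L=\operatorname{div}(A\nabla\,\cdot)+b\cdot\nabla$. The control system is
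$$
\begin{cases}
\partial_tu-Lu-qu=h\mathbf 1_\omega&\text{in }(0,T)\times\Omega,\\
u|_{t=0}=u_0&\text{in }\Omega,
\end{cases} \tag{2.1}
$$
where $T>0$ and $\omega\subset\Omega$ is nonempty and open. The coefficients $b(t,x)$ and $q(t,x)$ are real and measurable. For some $M>0$ and $\beta\le\alpha/2$, they satisfy
$$
|A^{-1/2}b|\le Md^{\beta-\alpha/2},\qquad |q|\le M. \tag{2.2}
$$
Thus the normal component $b_\perp=b\cdot\nabla d$ is $O(d^\beta)$, and the tangential one is $O(d^{\beta-\alpha/2})$. Every bounded $b$ satisfies (2.2) with $\beta=0$.

The *solution* of (2.1) is the limit, as $\varepsilon\to0$, of the solutions of the Dirichlet problems on $\Omega_\varepsilon$. When $\beta>\alpha-1$, it is the usual variational solution; see Section 3.1. We call (2.1) *null controllable in $L^p$* if, for each $u_0\in L^p(\Omega)$, some $h\in L^\infty((0,T)\times\omega)$ gives $u(T)=0$.

Our first result lowers the exponent $\beta=\alpha/2$ of [10, 11] to any $\beta>\alpha-1$.

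**Theorem 2.1.** *Assume (2.2) with $\beta>\alpha-1$. Then (2.1) is null controllable in $L^2$ for every $T$ and $\omega$. The control can be chosen so that*
$$
\|h\|_{L^\infty}\le e^{C(1+T^{-3})}\|u_0\|_{L^2},
$$
*where $C$ depends only on $\Omega,\Gamma,A,\omega,\beta,M$.*

Larger convection terms require information on their normal component.

**Theorem 2.2.** *Assume (2.2), and let $\mathcal I\subset[0,T]$ be a closed interval of positive length. Suppose that one of the following conditions holds.*

1. *$\beta=\alpha-1$, and each point of $\mathcal I\times\Gamma$ has a neighborhood in $\mathcal I\times\overline\Omega$ on which*
$$
\operatorname{ess\,inf}\,d^{1-\alpha}b_\perp>-1\qquad\text{or}\qquad \operatorname{ess\,sup}\,d^{1-\alpha}b_\perp<1-\alpha .
$$
2. *$\beta<\alpha-1$, and there is $\nu>0$ such that, near each component of $\Gamma$, either $b_\perp\ge\nu d^\beta$ throughout $\mathcal I$, or $b_\perp\le-\nu d^\beta$ throughout $\mathcal I$.*

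*Then (2.1) is null controllable in $L^\infty$ for every $\omega$.*

The exponent $\alpha-1$ and the two constants in condition 1 are optimal.

**Theorem 2.3.** *There is a time-independent field $b=b_\perp\nabla d$, vanishing on $\Omega_{\delta_0}$ and satisfying*
$$
d^{1-\alpha}b_\perp\in\{-1,\,1-\alpha\}\qquad\text{for }0<d<\delta_0,
$$
*with the following property. Let $q=0$, $u_0=1$ and $\overline\omega\cap\Gamma=\emptyset$. Then $\|u(T)\|_{L^\infty}\ge1$ for every $T>0$ and every $h\in L^2((0,T)\times\omega)$.*

The next statement contains the assertions made in the introduction.

**Corollary 2.4.** *Let $T>0$ and $\omega\Subset\Omega$.*

1. *System (2.1) is null controllable in $L^\infty$ for all bounded $b,q$ if and only if $\alpha<1$. In that case it is also null controllable in $L^2$.*
2. *If $\alpha=1$ and $b$ is continuous on $[0,T]\times\overline\Omega$, then (2.1) is null controllable in $L^\infty$.*
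3. *If $b$ is Lipschitz on $[0,T]\times[0,1]$, then (1.1) is null controllable in $L^\infty$ for every $\alpha\in[0,2)$.*
4. *The equation $\partial_tu-\Delta u-b\cdot\nabla u=h\mathbf 1_\omega$ is null controllable in $L^\infty$ for all $b$ with $|b|\le M/d$ if and only if $M<1$.*

Since the cost in Theorem 2.1 depends only on bounds for the coefficients, semilinear equations can also be treated.

**Corollary 2.5.** *Let $\alpha<1$. Let $F(t,x,u,\xi)$ be measurable in $(t,x)$ and $C^1$ in $(u,\xi)$, with $\nabla_{u,\xi}F$ bounded and $F(t,x,0,0)=0$. For every $T$, $\omega$ and $u_0\in L^2(\Omega)$, there is a bounded control $h$ such that*
$$
\partial_tu-\operatorname{div}(A\nabla u)=F(t,x,u,\nabla u)+h\mathbf 1_\omega
$$
*has a variational solution with $u(0)=u_0$ and $u(T)=0$.*

### 2.1 Strategy for the proofs

Theorems 2.1 and 2.2 are proved together by duality. The adjoint state is measured in $L^2$ for the first and in $L^1$ for the second.

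The two estimates of the introduction show that this norm contracts over a very short time, up to an observation on a fixed region away from $\Gamma$. After iterating the contraction, we replace that region by $\omega$ with the classical Carleman estimate of [12]. We conclude with Miller's telescoping form [17] of the Lebeau–Robbiano method [15].

For Theorem 2.3 we build a sequence of traps accumulating at $\Gamma$. The barriers used there and in Theorem 2.2 are modelled on Feller's boundary tests for one-dimensional diffusions [9].

### 2.2 Comments and open questions

Theorem 2.3 shows that the sign assumption in condition 2 of Theorem 2.2 cannot simply be dropped. However, our results do not decide every case with $\beta<\alpha-1$. For example, when $n\ge2$ and $\alpha>1$, they do not cover a smooth stationary field that is tangent to $\Gamma$ at some points and transversal at others. We do not claim that the power $T^{-3}$ is optimal, and we do not treat $\alpha\ge2$.

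### 2.3 Structure of the paper

Section 3 constructs the solutions and reduces controllability to observability. Section 4 treats the boundary layer, and Section 5 completes the proofs of the positive theorems. Section 6 proves Theorem 2.3 and the corollaries. The appendices contain the Carleman computation and a lemma on sources in divergence form.

## 3 Well-posedness, duality and local estimates

We put $p=2$ and $\mathcal I=[0,T]$ in the setting of Theorem 2.1, and $p=\infty$ otherwise. The conjugate exponent is $p'$. The positive constants $C,c$ may change from line to line.

### 3.1 Well-posedness

On $\Omega_\varepsilon$ the equation is uniformly parabolic with bounded coefficients, so the standard theory of [14] applies. Let $u^\varepsilon$ be its Dirichlet solution and $U_\varepsilon(t,t')$ its evolution operator. Functions are extended by zero to $\Omega$.

By the maximum principle, $U_\varepsilon$ preserves positivity and increases on nonnegative functions as $\varepsilon$ decreases. Its norm on $L^\infty$ is at most $e^{M(t-t')}$.

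Write $E(u)=\int A\nabla u\cdot\nabla u$ and $S_{\varepsilon,\delta}=\{\varepsilon<d<\delta\}$. Near $\Gamma$ we use normal coordinates $(y,z)$, with $y\in\Gamma$ and $z=d$. In them, $dx=\mu\,dy\,dz$ with $\mu$ smooth and positive.

**Lemma 3.1.** *Let $\kappa>\alpha-2$ and $0<\varepsilon<\delta\le\delta_0$. For $u\in H^1_0(S_{\varepsilon,\delta})$,*
$$
\int d^\kappa u^2\le C\delta^{\kappa+2-\alpha}E(u).
$$

*Proof.* On each normal segment, the Cauchy–Schwarz inequality gives
$$
|u(y,z)|^2\le\min\Big\{\int_0^z\zeta^{-\alpha}d\zeta,\int_z^\delta\zeta^{-\alpha}d\zeta\Big\}\int_0^\delta\zeta^\alpha|\partial_zu(y,\zeta)|^2d\zeta .
$$
The minimum is at most $Cz^{1-\alpha}$ if $\alpha\ne1$, and equals $\ln(\delta/z)$ if $\alpha=1$. Multiply by $z^\kappa$ and integrate. ∎

Let $\mathcal V$ be the closure of $C_c^\infty(\Omega)$ for the norm $(\|u\|_2^2+E(u))^{1/2}$, and let
$$
\mathcal W=L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V').
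$$
A *variational solution* is a weak solution in $\mathcal W$.

**Proposition 3.2.** *Uniformly in $\varepsilon$, one has $\|U_\varepsilon(t,t')\|_{L^p\to L^p}\le e^{C(t-t')}$. For $u_0\in L^p$ and bounded $h$, the functions $u^\varepsilon(t)$ converge almost everywhere, for each $t$, and are dominated by an $L^p$ function. If $p=2$, the limit is the unique variational solution.*

*Proof.* Only the case $p=2$ of the bound remains to be checked. Here $2\beta-\alpha>\alpha-2$. Lemma 3.1 and a cut-off near $\Gamma$ give, for every $\theta>0$,
$$
\|d^{\beta-\alpha/2}w\|_2^2\le\theta E(w)+C_\theta\|w\|_2^2,\qquad w\in\mathcal V.
$$
Moreover,
$$
\Big|\int(b\cdot\nabla u)w\Big|\le M\,E(u)^{1/2}\,\|d^{\beta-\alpha/2}w\|_2. \tag{3.1}
$$
The bilinear form of the equation is therefore bounded on $\mathcal V$ and satisfies a Gårding inequality. This gives the bound, and Lions' theorem gives a unique variational solution.

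Convergence follows by splitting the data into positive and negative parts and using monotonicity. For $p=2$, the family $u^\varepsilon$ is bounded in $L^2(0,T;\mathcal V)$, and testing against $C_c^\infty(\Omega)$ identifies its limit. ∎

### 3.2 Reduction to observability

For $v_0\in C_c^\infty(\Omega)$, set $v^\varepsilon(t)=U_\varepsilon(T,T-t)^*v_0$. This is the Dirichlet solution on $\Omega_\varepsilon$ of
$$
\partial_tv-\operatorname{div}(A\nabla v)=-\operatorname{div}(bv)+qv. \tag{3.2}
$$
Whenever we deal with (3.2), the coefficients are evaluated at time $T-t$. We write $\mathcal I^*=\{T-t:t\in\mathcal I\}$.

By monotonicity again, $v^\varepsilon(t)$ converges in $L^{p'}$ to a function $v(t)$, for each $t$. The quantity $N(t)=\|v(t)\|_{p'}$ satisfies
$$
N(t)\le e^{C(t-t')}N(t'),\qquad t'\le t. \tag{3.3}
$$

**Theorem 3.3.** *Under the hypotheses of Theorem 2.1 or 2.2, there is $K_T$ such that, for all $v_0\in C_c^\infty(\Omega)$,*
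$$
N(T)\le K_T\|v\|_{L^1((0,T)\times\omega)}.
$$
*In the first case one can take $K_T=e^{C(1+T^{-3})}$, with $C$ as in Theorem 2.1.*

This implies Theorems 2.1 and 2.2. Indeed, the duality identity on $\Omega_\varepsilon$ passes to the limit:
$$
\int u(T)v_0=\int u_0v(T)+\int_0^T\!\!\int_\omega h(T-t)v(t).
$$
The functional $v|_{(0,T)\times\omega}\mapsto-\int u_0v(T)$ has norm at most $K_T\|u_0\|_p$ on a subspace of $L^1$. The Hahn–Banach theorem provides a bounded $h$ for which the right-hand side vanishes for every $v_0$.

### 3.3 A local energy estimate

We need a standard local bound, with polynomial dependence on the coefficients.

**Lemma 3.4.** *Let $\eta:[t_1,t_2]\times\overline\Omega\to[0,1]$ be Lipschitz and vanish at $t=t_1$ and near $\Gamma$. Suppose that $R\ge2$ bounds $|A|$, $|A^{-1}|$, $|b|$, $|q|$, $|\partial_t\eta|$ and $|\nabla\eta|$ on its support. With $k=n+2$,*
$$
\sup_t\|\eta^kv\|_2+\|\nabla(\eta^kv)\|_{L^2((t_1,t_2)\times\Omega)}\le R^C\|v\mathbf 1_{\{\eta>0\}}\|_{L^2(t_1,t_2;L^1)}.
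$$
*The same estimate holds for $v^\varepsilon$.*

*Proof.* Put $W=\eta^kv^\varepsilon$ and test (3.2) with $\eta^{2k}v^\varepsilon$. This gives
$$
\frac d{dt}\|W\|_2^2+R^{-1}\|\nabla W\|_2^2\le CR^3\|\eta^{k-1}v^\varepsilon\|_2^2 .
$$
By Hölder's inequality,
$$
\|\eta^{k-1}v^\varepsilon\|_2\le\|W\|_{2+2/n}^{1-1/k}\,\|v^\varepsilon\mathbf 1_{\{\eta>0\}}\|_1^{1/k}.
$$
Since $\|W\|_{2+2/n}\le C\|\nabla W\|_2$, Young's inequality absorbs the gradient at a cost polynomial in $R$. Integrate in time, then let $\varepsilon\to0$ using weak compactness. ∎

In particular, $v\in L^2(t_1,T;H^1(\Omega_\delta))$ for all $t_1,\delta>0$. It vanishes on $\partial\Omega\setminus\Gamma$ and solves (3.2) weakly.

## 4 Dissipation in the boundary layer

**Notation.** Set
$$
r=\frac{z^{1-\alpha/2}}{1-\alpha/2},\qquad \gamma=\max\Big\{1,\frac{\alpha-2\beta}{2-\alpha}\Big\}.
$$
Let $z(r)$ be the inverse function, and let $O_\rho=\Omega_{z(\rho)}$. For a small parameter $\rho>0$, define
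$$
s=\rho^{1/2-2\gamma},\qquad\tau=\rho^{3/2}.
$$
Then
$$
s\tau\ge1,\qquad s\rho=\tau\rho^{-2\gamma}\ge\rho^{-1/2}. \tag{4.1}
$$
We write $I_a(t_0)=(t_0-a,t_0+a)$, and $\|v\|_{I\times X}$ for the norm in $L^2(I\times X)$. All statements below hold for $\rho$ sufficiently small, with constants independent of $\rho$, $\varepsilon$ and $v_0$.

**Proposition 4.1.** *Let $\delta=z(4\rho)$, and let $U_{\varepsilon,\delta}$ be the Dirichlet evolution operator of $\partial_t-L-q$ on $S_{\varepsilon,\delta}$. If $[t,t+\tau]\subset\mathcal I$, then*
$$
\|U_{\varepsilon,\delta}(t+\tau,t)\|_{L^p\to L^p}\le Ce^{-cs\rho}.
$$

*Proof.* Note that $\delta^{2-\alpha}$ is a constant multiple of $\rho^2$.

*The case $\beta>\alpha-1$.* Here $\gamma=1$. Apply (3.1) and Lemma 3.1, with $\kappa=2\beta-\alpha$ and $\kappa=0$. For small $\delta$, solutions on the shell satisfy
$$
\frac d{dt}\|u\|_2^2\le-E(u)\le-c\rho^{-2}\|u\|_2^2.
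$$
The claim follows from (4.1).

In the other two cases we construct a positive function $f$ such that
$$
(L-\partial_t)f\le-c\rho^{-2\gamma}f\qquad\text{for }0<z<\delta. \tag{4.2}
$$
The maximum principle then bounds the norm by $C(\sup f/\inf f)e^{-cs\rho}$ on each component of the shell. We use the following formula for functions of $z$ alone:
$$
Lg=z^\alpha g''+(\alpha z^{\alpha-1}+b_\perp+z^\alpha\Delta d)g'. \tag{4.3}
$$

*The case $\beta=\alpha-1$.* Again $\gamma=1$. Compactness and a partition of unity give $\nu>0$ and a smooth function $\chi:\mathcal I\times\Gamma\to[0,1]$ such that, for small $z$,
$$
z^{1-\alpha}b_\perp\ge-1+\nu\ \text{ where }\chi>0,\qquad
z^{1-\alpha}b_\perp\le1-\alpha-\nu\ \text{ where }\chi<1 .
$$
Let $k=\min\{\nu/2,2-\alpha\}$, $X=(z/\delta)^{2-\alpha}$ and $Y=(z/\delta)^k$. Thus $X\le Y\le1$. Formula (4.3) gives
$$
LX\ge c\delta^{\alpha-2}\ \text{ where }\chi>0,\qquad LY\le-cz^{\alpha-2}Y\ \text{ where }\chi<1 .
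$$
Take $f=2-\chi X+(1-\chi)Y$, which has values in $[1,3]$.

By (1.2), we have $A\nabla\chi\cdot\nabla z=0$. Also $|\nabla_y\chi|^2\le C(1-\chi)$, because $1-\chi$ is smooth and nonnegative on the closed manifold $\Gamma$. Using (2.2), we obtain
$$
(L-\partial_t)f\le-c\chi\delta^{\alpha-2}-c(1-\chi)z^{\alpha-2}Y+CY\big(1+z^{\alpha/2-1}\sqrt{1-\chi}\big).
$$
The last term is at most $\frac c2(1-\chi)z^{\alpha-2}Y+C$. Since $z^{\alpha-2}Y\ge\delta^{\alpha-2}$, inequality (4.2) follows for small $\delta$.

*The case $\beta<\alpha-1$.* Consider a component of the shell on which $\pm b_\perp\ge\nu z^\beta$. Set
$$
g(z)=\frac\nu4\,\delta^{2\beta-\alpha}\frac{z^{1-\beta}}{1-\beta},\qquad f=e^{\mp g}.
$$
Since $z^{\alpha-1}=o(z^\beta)$, formula (4.3) gives $\pm Lg\ge\frac\nu2z^\beta g'$. Since $\alpha-2\beta>0$, we also have $z^\alpha g'\le\frac\nu4z^\beta$. Hence
$$
\frac{Lf}f=\mp Lg+z^\alpha(g')^2\le-\frac{\nu^2}{16}\delta^{2\beta-\alpha},
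$$
which is (4.2). Finally, $\ln(\sup f/\inf f)\le C\rho^{1-\gamma}=o(s\rho)$. ∎

**Proposition 4.2.** *If $I_\tau(t_0)\subset\mathcal I^*$, then*
$$
N(t_0+\tau)\le Ce^{-cs\rho}N(t_0)+\rho^{-C}\|v\|_{I_\tau(t_0)\times O_{2\rho}}.
$$

*Proof.* Let $\chi(r)$ be a cut-off at scale $\rho$, equal to $1$ for $r\le3\rho$ and to $0$ for $r\ge4\rho$. The function $\chi v^\varepsilon$ solves the adjoint Dirichlet problem on the shell of Proposition 4.1. Its source $g$ is supported in $\{3\rho\le r\le4\rho\}$ and satisfies $|g|\le\rho^{-C}(|v^\varepsilon|+|\nabla v^\varepsilon|)$.

Duality and Duhamel's formula give
$$
\|\chi v^\varepsilon(t_0+\tau)\|_{p'}\le Ce^{-cs\rho}\|v^\varepsilon(t_0)\|_{p'}+C\|g\|_{(t_0,t_0+\tau)\times\Omega}.
$$
Apply Lemma 3.4 with $\eta=1$ on $[t_0,t_0+\tau]\times O_{3\rho}$ and $R=\rho^{-C}$. It bounds both the last term and $\|(1-\chi)v^\varepsilon(t_0+\tau)\|_{p'}$ by
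$$
\rho^{-C}\|v^\varepsilon\|_{L^2(I_\tau(t_0);L^1(O_{2\rho}))}.
$$
Let $\varepsilon\to0$. ∎

## 5 Observability

### 5.1 A Carleman estimate outside the layer

In the variables $(y,r)$, assumptions (1.2) and (2.2) give
$$
L=\partial_r^2+\operatorname{div}_y(a\nabla_y)+B\cdot\nabla,\qquad |B|\le Cr^{-\gamma}.
$$
In this subsection, $\nabla$, $\operatorname{div}$ and unmarked $L^2$ norms refer to the product metric in $(y,r)$. Tangential terms are absent when $n=1$. The tensor $a$ is bounded, uniformly positive definite, and smooth for $r>0$. Its derivative $\partial_ra=z^{\alpha/2}\partial_za$ is bounded.

Since $dx=\mu z^{\alpha/2}dy\,dr$, the density $\tilde v=\mu z^{\alpha/2}v$ satisfies
$$
\mathcal P\tilde v=-\operatorname{div}(B\tilde v)+q\tilde v,\qquad
\mathcal P=\partial_t-\partial_r^2-\operatorname{div}_y(a\nabla_y). \tag{5.1}
$$
Fix a smooth function $\vartheta:\mathbb R\to[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Define
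$$
\psi(r)=r+r^{5/4},\qquad\phi(t,r)=s\psi(r)-s\,\vartheta\Big(\frac{t-t_0}\tau\Big).
$$
Weights adapted to a singularity have been used for inverse-square potentials in [2, 8]. What matters here is that $\psi''$ blows up while $\psi'$ stays between two positive constants.

**Proposition 5.1.** *For each sufficiently small $r_0$ there is $C$ such that the following holds when $s\ge C$ and $s\tau\ge1$. Let $w\in L^2_tH^1$ and $f,F\in L^2$ be supported in $\{|t-t_0|\le1,\ 3/s\le r\le r_0/2\}$. If $\mathcal Pw=f+\operatorname{div}F$, then*
$$
s^{1/2}\|r^{-3/8}e^\phi w\|\le C\big(s^{-1}\|e^\phi f\|+\|e^\phi F\|\big).
$$

The proof is given in Appendix A. Fix a ball $\omega_0\Subset\omega$. Then fix $r_0$ so small that Proposition 5.1 applies, $\psi(r_0)\le1$, and $\omega_0\Subset G:=O_{r_0/4}$.

**Proposition 5.2.** *If $I_{3\tau}(t_0)$ has closure in $(0,T]$, then*
$$
\|v\|_{I_\tau(t_0)\times O_{2\rho}}\le\rho^{-C}\Big(e^{-s\rho}\|v\|_{I_{3\tau}(t_0)\times O_{\rho/2}}+e^s\|v\|_{I_{3\tau}(t_0)\times G}\Big).
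$$

*Proof.* Let $\eta(t,r)$ be a product cut-off, equal to $1$ on $I_{2\tau}(t_0)\times[\rho,r_0/4]$ and supported in $I_{3\tau}(t_0)\times[\rho/2,r_0/2]$. We choose it with first and second derivatives of size at most $\rho^{-C}$.

By (5.1), the function $w=\eta\tilde v$ satisfies the hypotheses of Proposition 5.1 with
$$
F=-Bw-2\tilde v\nabla\eta,\qquad f=qw+(\partial_t\eta+\partial_r^2\eta+B\cdot\nabla\eta)\tilde v .
$$
For $r\ge\rho/2$,
$$
|B|\le C\rho^{3/8-\gamma}r^{-3/8}=C\rho^{1/8}s^{1/2}r^{-3/8}.
$$
The terms $Bw$ and $qw$ are therefore absorbed by the left-hand side.

The remaining terms are supported in three regions. If $r\le\rho$, or if $|t-t_0|\ge2\tau$, then $\phi\le s\psi(\rho)$. If $r\ge r_0/4$, then $\phi\le s$.

On the other hand, $\phi\ge s\psi(\rho)+s\rho$ when $|t-t_0|\le\tau$ and $r\ge2\rho$. This proves the estimate on $O_{2\rho}\setminus G$, since the change from $\tilde v$ to $v$ costs only a power of $\rho$. On $G$ the estimate is immediate. ∎

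### 5.2 Propagation to the control set

Let $D=O_{r_0/8}$, which is smooth and connected, and let $P=\partial_t-\operatorname{div}(A\nabla)$.

We use the Carleman estimate of Fursikov and Imanuvilov [12, Chapter I] in the following form. There are $\Psi\in C^2(\overline D)$, positive in $D$ and zero on $\partial D$, and constants $m>\max\Psi$ and $C$ with this property. For $\sigma\ge C$ and $\Phi=\sigma(\Psi-m)/(1-t^2)$,
$$
\sigma^{3/2}\|e^\Phi w\|\le C\big(\|e^\Phi Pw\|+\sigma^{3/2}\|e^\Phi w\mathbf 1_{\omega_0}\|\big) \tag{5.2}
$$
for every $w\in H^1_tL^2\cap L^2_t(H^2\cap H^1_0)$ supported in $|t|\le1/2$. The norms are those of $L^2((-1,1)\times D)$.

**Proposition 5.3.** *There is $C$ such that, if $\ell\le1/C$, $\sigma\ge C\ell^{-2}$, and $I_{4\ell}(t_*)$ has closure in $(0,T]$, then*
$$
\|v\|_{I_\ell(t_*)\times G}\le e^{-\sigma}\|v\|_{I_{4\ell}(t_*)\times D}+e^{C\sigma}\|v\|_{I_{4\ell}(t_*)\times\omega_0}.
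$$

*Proof.* Translate $t_*$ to $0$. Apply Lemma B.1 with a fixed cut-off in time. It shows that (5.2) extends to weak solutions of $Pw=f+\operatorname{div}F$, with $w,f,F$ supported in $|t|\le1/4$. In this extension, $\|e^\Phi Pw\|$ is replaced by $\|e^\Phi f\|+\sigma\|e^\Phi F\|$.

Put $\Lambda=(m+1)\sigma$. Let $\theta=1$ on $I_\ell$, let $\theta=0$ outside $I_{2\ell}$, and in between set
$$
\theta(t)=\frac{e^{-\Lambda(|t|/\ell-1)}-e^{-\Lambda}}{1-e^{-\Lambda}}.
$$
Then $|\theta'|\le(\Lambda/\ell)(\theta+2e^{-\Lambda})$.

Let $\chi(d)$ be a fixed smooth cut-off vanishing near $\partial D\cap\Omega$, with $\nabla\chi$ compactly supported in $D$. For $w=\theta\chi v$, equation (3.2) gives
$$
F=-bw-2\theta vA\nabla\chi,\qquad
f=qw+\theta'\chi v+\theta\big(b\cdot\nabla\chi+\operatorname{div}(A\nabla\chi)\big)v .
$$
Since $\sigma\ge C\ell^{-2}$, the terms bounded by multiples of $|w|$ can be absorbed. On $I_{2\ell}$ we have $0\le\sigma(\Psi-m)-\Phi\le C\sigma\ell^2$. Consequently,
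$$
e^{-C\sigma\ell^2}\|e^{\sigma\Psi}\chi v\|_{I_\ell\times D}\le C\|e^{\sigma\Psi}v\|_{I_{2\ell}\times(\omega_0\cup\operatorname{supp}\nabla\chi)}+Ce^{-\sigma}\|v\|_{I_{2\ell}\times D}. \tag{5.3}
$$

First take $\chi=1$ on $G$, and let $K=\overline{\omega_0}\cup\operatorname{supp}\nabla\chi$. Then
$$
\|v\|_{I_\ell\times G}\le e^{C\sigma}\|v\|_{I_{2\ell}\times K}+e^{-\sigma/2}\|v\|_{I_{2\ell}\times D}.
$$
The set $K$ is compact in $D$, so $\Psi\ge3\kappa$ on $K$ for some $\kappa>0$. Choose a second cut-off, equal to $1$ on $K$, whose gradient is supported in $\{\Psi\le\kappa\}$. Inequality (5.3), with parameters $2\ell$ and $\sigma'$, gives
$$
\|v\|_{I_{2\ell}\times K}\le e^{C\sigma'}\|v\|_{I_{4\ell}\times\omega_0}+e^{-\kappa\sigma'}\|v\|_{I_{4\ell}\times D}.
$$
Take $\sigma'$ to be a large multiple of $\sigma$, combine the two estimates, and replace $\sigma$ by $3\sigma$. ∎

### 5.3 Proof of Theorem 3.3

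*Step 1: a short contraction.* Let $[t,t+7\tau]\subset\mathcal I^*$ and $t_0=t+4\tau$. Lemma 3.4 and (3.3) give
$$
\|v\|_{I_{3\tau}(t_0)\times O_{\rho/2}}\le\rho^{-C}N(t).
$$
Combine this with Propositions 4.2 and 5.2. By (4.1), the exponentials absorb all powers of $\rho$. Hence
$$
N(t+7\tau)\le e^{-cs\rho}N(t)+e^{2s}\|v\|_{(t,t+7\tau)\times G}. \tag{5.4}
$$

*Step 2: iteration with a fixed layer.* Put $\ell=\rho^{1/2}$, so that $\ell/\tau=1/\rho$ and $s=\ell^{1-4\gamma}$. Let $[t,t+9\ell]\subset\mathcal I^*$ and $t_*=t+5\ell$.

The interval $I_\ell(t_*)$ contains at least $1/(4\rho)$ consecutive intervals of length $7\tau$. Iterating (5.4) over them and using (3.3), we find
$$
N(t+9\ell)\le Ce^{-cs}N(t)+Ce^{2s}\|v\|_{I_\ell(t_*)\times G}.
$$
Since $s\ge\ell^{-3}$, Proposition 5.3 applies with $\sigma=3s$. Write $Y=\|v\|_{L^1((t,t+9\ell)\times\omega)}$. Lemma 3.4 and (3.3) give
$$
\|v\|_{I_{4\ell}(t_*)\times D}\le\ell^{-C}N(t),\qquad
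\|v\|_{I_{4\ell}(t_*)\times\omega_0}\le\ell^{-C}N(t)^{1/2}Y^{1/2}.
$$
By Young's inequality, there are constants $\kappa,K,\ell_*>0$ such that, for $\ell\le\ell_*$,
$$
N(t+9\ell)\le e^{-\kappa s}N(t)+e^{Ks}\|v\|_{L^1((t,t+9\ell)\times\omega)}. \tag{5.5}
$$

*Step 3: shrinking the layer.* Write $\mathcal I^*=[T_1,T_2]$, and set
$$
s_j=(1+\kappa/K)^js_0,\qquad\ell_j=s_j^{-1/(4\gamma-1)},\qquad t_0=T_2,\qquad t_{j+1}=t_j-9\ell_j .
$$
The sequence $(\ell_j)$ is geometric. We can therefore choose $\ell_0=c\min\{1,T_2-T_1\}\le\ell_*$ so that every $t_j$ lies in $\mathcal I^*$.

Inequality (5.5) becomes
$$
e^{-Ks_j}N(t_j)-e^{-Ks_{j+1}}N(t_{j+1})\le\|v\|_{L^1((t_{j+1},t_j)\times\omega)}.
$$
Since $N$ is bounded, summation gives $N(T_2)\le e^{Ks_0}\|v\|_{L^1((0,T)\times\omega)}$. We conclude with (3.3).

In the setting of Theorem 2.1, we have $\mathcal I^*=[0,T]$ and $\gamma=1$, so $s_0\le C(1+T^{-3})$. In that case the coefficients $b$ and $q$ entered the constants only through $\beta$ and $M$. ∎

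## 6 Optimality and consequences

### 6.1 Proof of Theorem 2.3

Let $H=\sup_{d\le\delta_0}|\Delta d|$. Given $0<z_2<z_3\le\delta_0$, define $f$ by $f(z_2)=0$ and
$$
f'(z)=\begin{cases}
e^{-Hz}z^{1-\alpha}\ln(z/z_2),&z_2\le z\le z_3,\\[4pt]
-e^{H(z-z_2)}\dfrac{z_2^{2-\alpha}-z^{2-\alpha}}{(2-\alpha)z},&0<z\le z_2 .
\end{cases}
$$
This function is nonnegative and locally $C^{1,1}$. If $b_\perp=-z^{\alpha-1}$ for $z>z_2$, then (4.3) gives there
$$
Lf\le z(z^{\alpha-1}f')'+Hz^\alpha f'=e^{-Hz}\le1 .
$$
If $b_\perp=(1-\alpha)z^{\alpha-1}$ for $z<z_2$, it gives there
$$
Lf\le z^{\alpha-1}(zf')'-Hz^\alpha f'=e^{H(z-z_2)}\le1 .
$$
For fixed $z_3$, we have $f(z_3)\to\infty$ as $z_2\to0$. For fixed $z_2$, we have $f(z)\to\infty$ as $z\to0$. Given $z_3$ and an integer $j\ge1$, we can thus choose $z_1<z_2<z_3/2$ with $f(z_1)\ge j$ and $f(z_3)\ge j$.

Start with $z_3=\delta_0$ and $j=1$. At each subsequent step, use the previous $z_1$ as the new $z_3$. This defines $b$ on $\{0<d<\delta_0\}$, together with shells $S_j$ and functions $f_j\ge0$. They satisfy $Lf_j\le1$ in $S_j$ and $f_j\ge j$ on $\partial S_j$, and $f_j$ vanishes on a hypersurface $\Sigma_j\subset S_j$.

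We next check that the solution exists and is bounded near $\Gamma$ when $h\in L^2$. Choose $\delta<\delta_0/4$ with $d>4\delta$ on $\omega$. Let $w$ be the Dirichlet solution on $\Omega_\delta$ with source $h\mathbf 1_\omega$ and zero initial datum. Let $\chi(d)$ be a cut-off equal to $0$ for $d\le2\delta$ and to $1$ for $d\ge3\delta$.

By interior regularity, $u^\varepsilon-\chi w$ solves the equation with a bounded source independent of $\varepsilon<\delta$. It therefore converges boundedly, and $|u-1|\le K$ on $(0,T)\times\{d<2\delta\}$ for some $K$.

For large $j$, the function $K(f_j+t)/j$ is a supersolution on $(0,T)\times S_j$. It dominates $|u-1|$ on the parabolic boundary. Hence
$$
|u(T)-1|\le KT/j\qquad\text{on }\Sigma_j .
$$
Since $u(T)$ is continuous on $\{0<d<2\delta\}$, letting $j\to\infty$ proves the theorem. ∎

### 6.2 Proof of Corollary 2.4

1. For $\alpha<1$, apply Theorem 2.1 with $\beta=0$. For $\alpha\ge1$, the field of Theorem 2.3 is bounded.

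2. At each point of $[0,T]\times\Gamma$, either $b_\perp>-1$ or $b_\perp<0$. By continuity, condition 1 of Theorem 2.2 holds.

3. By the first two parts, we may assume $\alpha>1$. If $b(t,0)=0$ for all $t$, then $x^{1-\alpha}b\to0$ uniformly as $x\to0$, and condition 1 holds. Otherwise $b(t,0)$ stays away from zero on some interval $\mathcal I$, and condition 2 holds with $\beta=0$.

4. Take $\alpha=0$ and $\beta=-1$. Condition 1 holds if $M<1$, whereas the field of Theorem 2.3 satisfies $|b|\le1/d$. ∎

### 6.3 Proof of Corollary 2.5

We use the usual fixed point argument, as in [7]. For $w\in\mathcal W$, put
$$
(q_w,b_w)=\int_0^1\nabla_{u,\xi}F(t,x,\lambda w,\lambda\nabla w)\,d\lambda.
$$
These coefficients are bounded independently of $w$. Let $\mathcal S(w)$ be the set of solutions of the corresponding linear system with $u(0)=u_0$, $u(T)=0$ and $\|h\|_\infty\le R$. This set is convex. By Theorem 2.1, it is nonempty for some $R$ independent of $w$.

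The elements of $\mathcal S(w)$ obey a uniform bound in $\mathcal W$. Interior regularity also bounds $\partial_tu$ and $\nabla^2u$ in $L^2$ on each compact subset of $(0,T)\times\Omega$. The functions satisfying these bounds form a convex compact subset $\mathcal K$ of $L^2_{\rm loc}$.

On $\mathcal K$, convergence implies weak convergence in $\mathcal W$ and convergence of the gradients in $L^2_{\rm loc}$. Together with weak-$*$ compactness of the controls, this shows that $\mathcal S$ has a closed graph. The Kakutani–Fan–Glicksberg theorem gives $u\in\mathcal S(u)$. Since $q_uu+b_u\cdot\nabla u=F(t,x,u,\nabla u)$, this is the required solution. ∎

## Appendix A. Proof of the Carleman estimate outside the layer

First let $w$ be smooth and compactly supported in $\mathbb R\times\Gamma\times(1/s,r_0)$, where $r_0\le1$. Put $W=e^\phi w$. Then $e^\phi\mathcal Pw=\mathcal P^+W+\mathcal P^-W$, with
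$$
\mathcal P^+=-\partial_r^2-\operatorname{div}_y(a\nabla_y)-\phi_r^2-\phi_t,\qquad
\mathcal P^-=\partial_t+2\phi_r\partial_r+\phi_{rr}.
$$
Since $\phi_{rt}=0$, integration by parts gives
$$
2\langle\mathcal P^+W,\mathcal P^-W\rangle=\int\Big(4\phi_{rr}W_r^2+(4\phi_r^2\phi_{rr}-\phi_{rrrr}+\phi_{tt})W^2-2\phi_r\,\partial_ra\,\nabla_yW\cdot\nabla_yW\Big).
$$
On the support of $W$, the conditions $sr\ge1$ and $s\tau\ge1$ imply
$$
s\le\phi_r\le3s,\qquad\phi_{rrrr}=\tfrac{21}{16}r^{-2}\phi_{rr}\le2s^2\phi_{rr},\qquad|\phi_t|\le Cs^2,\qquad|\phi_{tt}|\le Cs^3 .
$$
The integral of the tangential term is bounded in absolute value by
$$
Cs\int a\nabla_yW\cdot\nabla_yW\le Cs\langle\mathcal P^+W,W\rangle+Cs^3\|W\|^2\le\|\mathcal P^+W\|^2+Cs^3\|W\|^2 .
$$
Therefore, with $C_1$ independent of $r_0$,
$$
\|e^\phi\mathcal Pw\|^2\ge s^3\int(2\psi''-C_1)W^2 .
$$
Now $\psi''=\frac5{16}r^{-3/4}$. If $r_0$ is so small that $\psi''(r_0)\ge C_1$, we obtain
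$$
s^{3/2}\|r^{-3/8}e^\phi w\|\le C\|e^\phi\mathcal Pw\|. \tag{A.1}
$$
By density, this holds for compactly supported $w\in H^1_tL^2\cap L^2_tH^2$.

Let now $w,f,F$ be as in Proposition 5.1. Apply Lemma B.1 on $I_3(t_0)\times\Gamma\times[1/s,r_0]$. We take $\zeta$ compactly supported in the interior and equal to $1$ when $|t-t_0|\le2$ and $2/s\le r\le3r_0/4$.

Estimate (A.1) applies to $w_1$. Since $r^{-3/8}\le s^{3/8}$, the other piece satisfies
$$
s^{1/2}\|r^{-3/8}e^\phi w_2\|\le C\|e^\phi F\|.
$$
Adding the two bounds proves Proposition 5.1. ∎

## Appendix B. A lemma on sources in divergence form

Carleman estimates with sources in $H^{-1}$ are due to Imanuvilov and Yamamoto [13]. The following decomposition derives the versions we need from estimates with sources in $L^2$.

**Lemma B.1.** *Let $X$ be a compact Riemannian manifold with smooth boundary, and let $I$ be a bounded interval. Let $Q=\partial_t-\operatorname{div}(\mathsf a\nabla)$, with $\mathsf a$ smooth, symmetric and positive definite on $X$. Let $s\ge1$, let $\phi$ be $C^1$, and let $\zeta$ be smooth with values in $[0,1]$. Assume that*
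$$
|\nabla\phi|+|\nabla\zeta|\le Ks,\qquad|\partial_t\phi|+|Q\zeta|\le Ks^2 .
$$
*Let $w\in L^2(I;H^1_0(X))$ satisfy $Qw=f+\operatorname{div}F$ with $f,F\in L^2$. Suppose that $w$ and $\zeta$ vanish near the ends of $I$, and that $\zeta=1$ near $\operatorname{supp}F$.*

*Then $w=w_1+w_2$, where $\operatorname{supp}w_2\subset\operatorname{supp}\zeta$, $w_1\in H^1_tL^2\cap L^2_t(H^2\cap H_0^1)$, and*
$$
s\|e^\phi w_2\|\le C\|e^\phi F\|,\qquad\|e^\phi Qw_1\|\le\|e^\phi f\|+Cs\|e^\phi F\| .
$$
*The constant $C$ depends only on $K$ and the ellipticity bounds of $\mathsf a$.*

*Proof.* Solve $Q\xi+\lambda s^2\xi=\operatorname{div}F$ with zero initial and boundary data. Test this equation with $e^{2\phi}\xi$. If $\lambda$ is large in terms of $K$ and the ellipticity bounds, Young's inequality gives
$$
\|e^\phi\nabla\xi\|+s\|e^\phi\xi\|\le C\|e^\phi F\| .
$$
Set $w_2=\zeta\xi$ and $w_1=w-w_2$. Since $\zeta\operatorname{div}F=\operatorname{div}F$,
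$$
Qw_1=f+\lambda s^2\zeta\xi-(Q\zeta)\xi+2\mathsf a\nabla\zeta\cdot\nabla\xi .
$$
Both estimates follow. The regularity of $w_1$ is the standard $L^2$ regularity for the Dirichlet problem. ∎
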